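\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{add}{Addendum}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}{Question}

\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Tg}{\mathcal T_g}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\step}[2]{\par\medskip\noindent$\bullet$ {\bf Step #1}\quad #2\par\smallskip}

\begin{document}

\title[The Torelli group in sublinear genus]{Finite type 3-manifold
invariants and the Torelli group in sublinear genus}
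\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Levine mapped the $2m$-th lower central quotient of the
genus $g$ Torelli group to the space of connected trivalent graphs of
degree $m$, and proved that their map is onto for $g\ge 5m+1$. We prove that
it is onto for $g\ge\min\{m+2,\,85\sqrt m\}$. Consequently a type $3m$
invariant of integral homology 3-spheres is determined by its values on
manifolds of Heegaard genus $O(\sqrt m)$. The square root bound holds already
for graphs modulo antisymmetry alone, and we show that in that setting its
order is optimal. Whether the $IHX$ relation allows a bounded genus is left
open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Ohtsuki's finite type invariants of integral homology 3-spheres \cite{Oh} are
classified by trivalent graphs \cite{LMO}, \cite{Le}. Garoufalidis and Levine
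\cite{GL} turned this classification into a tool for studying the Torelli
group. They obtained graph valued cocycles, and graph valued homomorphisms on
the quotients of the lower central series. By building a surface around each
chord diagram, they showed that the homomorphism of degree $m$ is onto once
the genus is at least $5m+1$.

This paper asks how much genus is really needed. We do three things:
\begin{itemize}
\item We lower the bound from $5m+1$ to $85\sqrt m$, for an arbitrary
embedded surface.
\item We deduce that finite type invariants are determined by homology spheres
whose Heegaard genus is of the order of the square root of the type.
\item We show that the order $\sqrt m$ cannot be lowered without using the
$IHX$ relation.
\end{itemize}

\subsection{Trivalent graphs and the Torelli group}\label{sub.maps}

A trivalent graph has {\em degree} $m$ if it has $2m$ vertices. Every vertex
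carries a cyclic order of its half-edges. Let $\A_m^{AS}$ be the $\Q$-vector
space spanned by the graphs of degree $m$ modulo the antisymmetry relation
$AS$, and let $\A_m$ be its quotient by the $IHX$ relation. Under disjoint
union, $\A=\bigoplus\A_m$ is the polynomial algebra on the span
$\A^{conn}$ of the connected graphs.

Let $\M$ be the $\Q$-vector space on oriented integral homology 3-spheres and
$\F_\ast$ its Ohtsuki filtration. An invariant has {\em type} $k$ if it
vanishes on $\F_{k+1}$. One has $\F_{3m-2}=\F_{3m}$ and
$\F_{3m}/\F_{3m+1}\cong\A_m$.

An {\em admissible surface} is an embedding $f:\Sigma\hookrightarrow M$ of a
closed connected oriented surface, of genus $g$, in an integral homology
3-sphere. Put $H=H_1(\Sigma;\Q)$ and $U=\Lambda^3H/H$. The image of the Johnson
homomorphism $\tau:\Tg\to U$ of the Torelli group spans $U$. Regluing $M$
along $\Sigma$ gives a linear map $\Phi_f:\Q\Tg\to\M$. Let $\G_n\Tg$ be the
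$n$-th quotient of the lower central series of $\Tg$. In
\cite[theorems 1 and 5, addendum 1]{GL} it is shown that there are linear maps
$$
C_{f,m}:\otimes^{2m}U\to\A_m,\qquad
D_{f,m}:\G_{2m}\Tg\otimes\Q\to\A_m^{conn}
$$
such that, for $\varphi_1,\dots,\varphi_{2m}\in\Tg$,
\begin{align}
C_{f,m}(\tau\varphi_1\otimes\dots\otimes\tau\varphi_{2m})
 &=\Phi_f\big((1-\varphi_1)\cdots(1-\varphi_{2m})\big)\bmod\F_{3m+1},
 \label{eq.C}\\
D_{f,m}\big([\varphi_1,[\varphi_2,\dots,\varphi_{2m}]]\big)
 &=-C_{f,m}\big([\tau\varphi_1,[\tau\varphi_2,\dots,\tau\varphi_{2m}]]\big).
 \label{eq.D}
\end{align}
The brackets on the right are commutators in the tensor algebra. For $g\le2$
we have $U=0$, and both maps vanish.

\subsection{The role of the genus}

The surjectivity results of \cite{GL} say that $C_{f,m}$ is onto for
Heegaard surfaces with $g\gg m$, and that $D_{f,m}$ is onto for the standard
Heegaard splitting of $S^3$ with $g\ge5m+1$. We have not found a better bound
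in the literature.

The calculus of claspers \cite{Ha}, \cite{GGP} has since led to an explicit
contraction formula for $C_{f,m}$; see \cite{AL}, and also \cite{KT},
\cite{HM}. This formula shows that a graph lies in the image of $C_{f,m}$ if
its vertices can be put in a row so that at most $g$ edges pass over any gap.
That observation improves the constant $5$. It cannot give a sublinear bound,
because most trivalent graphs are expanders. In sublinear genus such graphs
appear only inside long sums, and one has to prove that these sums span.

\subsection{Statement of the results}

For $m\ge1$ put
$$\gamma(m)=\min\{m+2,\ \lceil85\sqrt m\,\rceil\}.$$

\begin{theorem}\label{thm.main}
Let $f$ be an admissible surface of genus $g\ge\gamma(m)$. Then $C_{f,m}$ and
$D_{f,m}$ are onto.
\end{theorem}

\begin{add}\label{add.three}
If $g\ge3$, then $D_{f,m}\ne0$ for every $m\ge1$.
\end{add}

\begin{corollary}\label{cor.genus}
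A $\Q$-valued invariant of type $3m$ that vanishes on all integral homology
3-spheres of Heegaard genus at most $\gamma(m)$ is zero.
\end{corollary}

The passage from $C$ to $D$ costs no genus:

\begin{theorem}\label{thm.alg}
For every admissible surface $f$, the space
$\Q\oplus\bigoplus_{m\ge1}\operatorname{Im}C_{f,m}$ is the subalgebra of $\A$
generated by the images of the maps $D_{f,m}$. In particular, $D_{f,m}$ is
onto whenever $C_{f,m}$ is.
\end{theorem}

The contraction formula makes sense without the $IHX$ relation. It defines a
map $K_{g,m}:\otimes^{2m}\Lambda^3H\to\A^{AS}_m$ which lifts $C_{f,m}$ up to a
scalar (section \ref{sub.contr}). For this map we find the exact order of the
threshold.

\begin{theorem}\label{thm.AS}
{\rm(a)} If $g\ge85\sqrt m$, then $K_{g,m}$ is onto.

{\rm(b)} There is a constant $\kappa>0$ such that, for all large $m$ and all
$g\le\kappa\sqrt m$, the map $K_{g,m}$ is not onto, even after projection to
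the span of the connected graphs.
\end{theorem}

We have not tried to optimize the constant $85$. Part (b) gives no lower bound
for $D_{f,m}$ itself; see section \ref{sec.epil}.

\subsection{Plan of the proof}

Section \ref{sec.pre} recalls the contraction formula, restates surjectivity
as a problem about words, and proves three lemmas on representations of the
symmetric group. Section \ref{sec.proofs} contains the proofs of the theorems.
The main point is proposition \ref{prop.cut}: a random bisection of the
vertices can be paid for with $O(\sqrt m)$ handles, however many edges it
cuts. Repeated bisection then gives a geometric series. Section \ref{sec.dis}
compares the results and methods with earlier work, and section
\ref{sec.epil} states what remains open.

\section{Preliminaries}\label{sec.pre}

\subsection{A review of the contraction formula}\label{sub.contr}

Given a basis $a_1,\dots,a_g,b_1,\dots,b_g$ of $H$, let $\beta$ be the bilinear
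form with $\beta(a_i,b_i)=1$ for all $i$, and with $\beta=0$ on all other
ordered pairs of basis vectors.

Let $X=\{1,\dots,2m\}\times\{1,2,3\}$. We call $(v,i)$ a {\em half-edge} at the
{\em vertex} $v$. A perfect matching $\sigma$ of $X$ defines a trivalent graph
$\Gamma_\sigma$, with the cyclic order $1,2,3$ at each vertex. For
$\alpha_v=x_{(v,1)}\wedge x_{(v,2)}\wedge x_{(v,3)}\in\Lambda^3H$ put
\begin{equation}\label{eq.K}
K_{g,m}(\alpha_1\otimes\dots\otimes\alpha_{2m})=
\sum_\sigma\Big(\prod_{\{s,t\}\in\sigma}\beta(x_s,x_t)\Big)\Gamma_\sigma
\ \in\A_m^{AS}.
\end{equation}
The sum is over the matchings without loops, and in each pair $s$ is the
half-edge at the earlier vertex. The $AS$ relation makes this well defined.
For basis vectors, \eqref{eq.K} is the sum over all ways of joining each $b_i$
to an earlier $a_i$ so that every half-edge is used once.

\begin{proposition}\label{prop.contr}
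For a suitable basis of $H$, the image in $\A_m$ of \eqref{eq.K} equals
$C_{f,m}(\alpha_1\otimes\dots\otimes\alpha_{2m})$, up to a nonzero factor
depending only on $m$.
\end{proposition}

\begin{proof}
This is a special case of the theorem of Auclair and Lescop
\cite[theorem 3.5]{AL}, which says the following over $\Q$. Take disjoint
homology handlebodies $A_1,\dots,A_{2m}$ in $M$. Let $B_v$ be a homology
handlebody with the same boundary and the same Lagrangian as $A_v$. View the
triple intersection form of $A_v\cup-B_v$ as an element of $\Lambda^3H_1(A_v)$.
Consider the alternating sum of the $2^{2m}$ manifolds obtained by replacing
some of the $A_v$ by the $B_v$. Its class in $\A_m$ is obtained by putting these
trivectors at the vertices and contracting them by linking numbers, summed
over all ways of joining the half-edges.

The right side of \eqref{eq.C} is such an alternating sum. Here the $A_v$ are
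thickenings of $2m$ parallel copies of $\Sigma$ minus a disk, and $B_v$ is the
mapping cylinder of a lift of $\varphi_v$ fixing the disk. The trivector is
the Johnson homomorphism of that lift, up to a universal sign \cite{Jo}.

It remains to compute the linking number of a class $x$ on an earlier copy
with a class $y$ on a later copy. We have $H=L^-\oplus L^+$, where $L^-$ bounds
on the earlier side of $\Sigma$ and $L^+$ bounds on the later side. The linking
number is zero if $x\in L^-$ or $y\in L^+$. On $L^+\times L^-$ it is the
intersection pairing up to sign, which is perfect. Take for $a_i$ and $b_i$
dual bases of $L^+$ and $L^-$.
\end{proof}

\subsection{Words and their width}\label{sub.words}

Let $I$ be a finite set of vertices and $Y$ a finite set of half-edges, each
attached to a vertex. A {\em word} is a map $u$ from $Y$ to a set of
{\em letters}. We write $\sigma\sim u$ if $\sigma$ is a perfect matching of $Y$
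all of whose pairs join equal letters. For a function $w$ on matchings put
$$\hat w(u)=\sum_{\sigma\sim u}w(\sigma).$$

\begin{definition}
Suppose $I$ is linearly ordered. A letter of $u$ {\em crosses} the gap between
two consecutive vertices if it occurs on both sides of that gap. The
{\em width} of $u$ is the largest number of letters crossing one gap.
\end{definition}

A linear functional $w$ on $\A^{AS}_m$ gives the function
$w(\sigma)=w(\Gamma_\sigma)$ on the matchings of $X$.

\begin{lemma}\label{lem.word}
Let $w$ be a linear functional on $\A_m^{AS}$. Let $u$ be a word on $X$, with
no letter occurring twice at a vertex, such that $\hat w(u)\ne0$. If $u$ has
width at most $g$ for some order of the vertices, then $w\circ K_{g,m}\neq0$.
\end{lemma}

\begin{proof}
Number the vertices in the given order. Each letter of $u$ crosses a nonempty
interval of gaps, and no gap lies in more than $g$ of these intervals. So we
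can color the letters greedily with $1,\dots,g$ in such a way that letters of
the same color have disjoint intervals.

Every $\sigma\sim u$ determines the set $O\subset X$ of the earlier ends of its
edges. Choose $O$ so that the sum of $w(\sigma)$ over the $\sigma\sim u$ that
determine $O$ is nonzero. If the letter at $s$ has color $i$, put $x_s=a_i$
for $s\in O$ and $x_s=b_i$ for $s\notin O$. Each letter then labels equally
many $a$'s and $b$'s.

Let $\sigma$ contribute to \eqref{eq.K}, and consider the earliest letter of
color $i$. Its $b_i$'s are joined to strictly earlier $a_i$'s. These can only
belong to the same letter, so the half-edges of this letter are matched among
themselves. By induction the same holds for the later letters of color $i$.
Thus the contributing matchings are exactly the $\sigma\sim u$ that determine
$O$, and $w$ does not vanish on \eqref{eq.K}.
\end{proof}

\subsection{Representations of the symmetric and the general linear group}
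\label{sub.rep}

We refer to \cite{Fu} for the standard facts used here. Let $V$ be a real
vector space of large dimension, with orthonormal basis $e_1,e_2,\dots$ and
matrix units $E_{ij}$. For a finite set $Y$, the words $Y\to\{1,2,\dots\}$ form
an orthonormal basis of $V^{\otimes Y}$. We write $\Pi_Z$ for the orthogonal
projection to a subspace $Z$.

For a Young diagram $\lambda$ with $|Y|$ boxes, let
$P^\lambda(Y)\subset V^{\otimes Y}$ be the space of vectors of weight $\lambda$
killed by all $E_{ij}$ with $i<j$. By Schur--Weyl duality this is the
absolutely irreducible $\Sym(Y)$-module indexed by $\lambda$. Its dimension
$d_\lambda$ is the number of standard tableaux of shape $\lambda$. It is
spanned by the {\em column tensors}, defined as follows. Partition $Y$ into
sets, called {\em columns}, whose sizes are the column heights of $\lambda$.
Put $e_1\wedge\dots\wedge e_h$ on each column of size $h$, and take the tensor
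product.

A {\em random subset} $S\subset Y$ is always uniformly distributed, $\E$ is the
expectation over $S$, and $\bar S=Y\setminus S$. Suppose subspaces
$Z(S)\subset P^\lambda(Y)$ depend $\Sym(Y)$-equivariantly on $S$. Then Schur's
lemma gives
\begin{equation}\label{eq.schur}
\E\,\Pi_{Z(S)}=\frac{\E\dim Z(S)}{d_\lambda}\,\Id .
\end{equation}

Let $W_k(S)\subset P^\lambda(Y)$ be the sum of the $\Sym(S)$-isotypic components
whose diagrams have at least $k$ rows. It contains every vector that is
alternating in $k$ points of $S$. Define $p(\lambda,k)$ by
$$\E\,\Pi_{W_k(S)}=p(\lambda,k)\Id.$$
By the branching rule, $p(\lambda,k)$ is the probability that the entries
$1,\dots,|S|$ of an independent, uniformly random standard tableau of shape
$\lambda$ occupy at least $k$ rows.

\begin{lemma}\label{lem.mono}
We have $p(\lambda,k)\le p(\mu,k)$ in each of the following cases:
{\rm(i)} $\lambda\subset\mu$;
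{\rm(ii)} $|\lambda|=|\mu|$ and $\lambda$ dominates $\mu$.
\end{lemma}

\begin{proof}
(i) Let $Y\subset Y'$ have $|\lambda|$ and $|\mu|$ elements, and let
$S\subset Y'$ be random. The module $P^\mu(Y')$ contains a
$\Sym(Y)$-submodule $P$ isomorphic to $P^\lambda(Y)$. By the branching rule,
the subspace $W_k(S\cap Y)$ of $P$ lies in the subspace $W_k(S)$ of
$P^\mu(Y')$. Compare the two averaged projections on a unit vector of $P$.

(ii) We use the theorem of Bufetov and Gorin \cite[theorem 1.4]{BG}. It says
that if $\lambda$ dominates $\mu$ and $t\le|\lambda|$, then the shapes occupied
by $1,\dots,t$ in uniformly random standard tableaux of shapes $\lambda$ and
$\mu$ can be coupled so that the first dominates the second. A dominating
diagram has no more rows than the diagram it dominates.
\end{proof}

\begin{lemma}\label{lem.rect}
Let $\rho$ be the rectangle with $h$ rows and $q$ columns. If $\eta\ge0$ and
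$k\ge h/2+\eta$, then
$$p(\rho,k)\le3\cdot4^{q-1}\exp\Big(-\frac{9\eta^2}{8h}\Big).$$
\end{lemma}

\begin{proof}
Let $|Y|=hq$. After complexifying and twisting by the sign character,
$P^\rho(Y)$ becomes the space of $SU(q)$-invariants in
$(\mathbb C^q)^{\otimes Y}$. Fix an invariant unit vector $y$. Let $\pi_S(\nu)$
be the squared norm of its component of highest weight $\nu$, for $U(q)$
acting on the factors in $S$. The twist transposes diagrams, so Schur--Weyl
duality gives
$$p(\rho,k)=\E\sum_{\nu_1\ge k}\pi_S(\nu).$$

Let $A_S$ be the action of $E_{11}$ on the factors in $S$, and let
$\theta\ge0$. Since $y$ is invariant, we may replace $e^{\theta A_S}$ by the
average of its $SU(q)$-conjugates when we compute
$\langle y,e^{\theta A_S}y\rangle$. This average is a scalar $c_\nu$ on the
component $\nu$. Hence
$$\langle y,e^{\theta A_S}y\rangle=\sum_\nu\pi_S(\nu)\,c_\nu .$$
The conjugates of $E_{11}$ are the projections $\xi\xi^*$, with $\xi$ uniform on
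the unit sphere of $\mathbb C^q$. On a unit highest weight vector, $\xi\xi^*$
has expected value $\sum_i\nu_i|\xi_i|^2$. By Jensen's inequality, $c_\nu$ is
therefore at least the mean over $\xi$ of $\exp(\theta\sum_i\nu_i|\xi_i|^2)$.

We claim that
\begin{equation}\label{eq.cnu}
c_\nu\ge\frac1{3\cdot4^{q-1}}
\exp\Big(\frac{3\theta\nu_1}4+\frac{\theta|S|}{4q}\Big).
\end{equation}
For $q=1$ this is clear, since $\nu_1=|S|$. For $q>1$, condition on
$t=|\xi_1|^2$. The conditional mean of $\sum_i\nu_i|\xi_i|^2$ is
$$t\nu_1+(1-t)\frac{|S|-\nu_1}{q-1}.$$
This is nondecreasing in $t$. At $t_0=\frac34+\frac1{4q}$ it equals
$\frac34\nu_1+\frac{|S|}{4q}$. The event $t\ge t_0$ has probability
$(1-t_0)^{q-1}\ge\frac13\,4^{1-q}$. A second use of Jensen's inequality gives
\eqref{eq.cnu}.

Every word occurring in $y$ contains the letter $1$ exactly $h$ times. On such
a word, $A_S-|S|/4q$ acts by $\sum_{s\in S}z_s$, where $z_s=1-\frac1{4q}$ at the
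$h$ positions of the letter $1$, and $z_s=-\frac1{4q}$ elsewhere. We have
$\sum_{s\in Y}z_s=3h/4$ and $\sum_{s\in Y}z_s^2\le h$. Using
$\cosh(x/2)\le e^{x^2/8}$ we get
$$\E\,e^{-\theta|S|/4q}\langle y,e^{\theta A_S}y\rangle\le
\exp\Big(\frac{3\theta h}8+\frac{\theta^2h}8\Big).$$
Together with \eqref{eq.cnu}, this yields
$$\E\sum_\nu\pi_S(\nu)\,e^{\frac34\theta(\nu_1-h/2)}\le
3\cdot4^{q-1}e^{\theta^2h/8}.$$
Apply Markov's inequality with $\theta=3\eta/h$.
\end{proof}

Fix an integer $r\ge0$. Call $1,\dots,r$ the {\em shared} letters,
$r+1,r+3,\dots$ the {\em left} letters, and $r+2,r+4,\dots$ the {\em right}
letters. A word is {\em separated} by $S$ if its left letters occur only in $S$
and its right letters only in $\bar S$. Let $Z(S)\subset P^\lambda(Y)$ be the
subspace of vectors in which every separated word has coefficient zero.

\begin{lemma}\label{lem.lead}
The space $Z(S)$ is contained in the span of the column tensors having a
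column, of some height $h$, with more than $(h+r)/2$ points in $S$ or more than
$(h+r)/2$ points in $\bar S$.
\end{lemma}

\begin{proof}
Order $Y$ so that $S$ precedes $\bar S$, and order the letters by
$$\dots\succ r+3\succ r+1\succ1\succ2\succ\dots\succ r\succ r+2\succ
r+4\succ\cdots.$$
Each set $\{1,\dots,h\}$ is an interval for this order. The {\em leading word}
of a nonzero vector is the lexicographically largest word occurring in it.
For a column of $\lambda$ of height $h$, list $\{1,\dots,h\}$ in decreasing
order for $\succ$. Let $\mathcal L$ be the set of all shuffles of these lists,
one list for each column. Then $\mathcal L$ is the set of leading words of the
column tensors.

We claim that $\mathcal L$ is closed under the Knuth moves
$$xzy\leftrightarrow zxy\quad(x\preceq y\prec z),\qquad
yxz\leftrightarrow yzx\quad(x\prec y\preceq z).$$
Each move exchanges two adjacent positions. If these lie in different columns,
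the result is again a shuffle. If they lie in the same column, they read $zx$,
and $z,x$ are consecutive letters because the column is an interval. The three
letters involved then read $zxx$ or $zzx$. The two equal letters are adjacent
and lie in different columns. Exchanging their columns gives another
presentation of the same word as a shuffle, to which the first case applies.
This proves the claim.

The columns are nested sets of letters, so they form a semistandard tableau of
shape $\lambda$ for the order $\prec$. Its column reading word lies in
$\mathcal L$, and the Knuth class of this word has $d_\lambda$ elements. Hence
$|\mathcal L|\ge d_\lambda$. A space of dimension $d_\lambda$ has exactly
$d_\lambda$ leading words. So the leading word of every nonzero vector of
$P^\lambda(Y)$ is the leading word of a column tensor.

Now let $0\ne x\in Z(S)$. Its leading word $u$ is not separated. Let $t$ be a
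column tensor with leading word $u$. Suppose that $u$ has a left letter at a
point of $\bar S$, lying in the column $B$ of $t$, of height $h$. The points of
$B\cap S$ come earlier, so they carry larger letters, which are other left
letters. Thus $|B\cap S|$ is smaller than the number $\lceil(h-r)/2\rceil$ of
left letters in $\{1,\dots,h\}$. It follows that $B$ has more than $(h+r)/2$
points in $\bar S$. It also follows that no word of $t$ is separated, so
$t\in Z(S)$.

If instead $u$ has a right letter at a point of $S$, the same argument gives a
column with $|B\cap\bar S|<\lfloor(h-r)/2\rfloor$. This column has more than
$(h+r)/2$ points in $S$, and again $t\in Z(S)$. In both cases we subtract a
multiple of $t$ from $x$ to lower the leading word, and conclude by induction.
\end{proof}

\section{Proofs}\label{sec.proofs}

\subsection{Proof of theorem \ref{thm.alg}}

Let $T$ be the tensor algebra of $\Lambda^3H$. It is the enveloping algebra of
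the free Lie algebra $\mathfrak l$ on $\Lambda^3H$. The maps \eqref{eq.K} define
a linear map $K:T\to\A$, which sends $1$ to the empty graph and vanishes in odd
degrees. By proposition \ref{prop.contr} and equation \eqref{eq.D}, $K(T)$ is
the sum of $\Q$ and the images of the $C_{f,m}$, and $K(\mathfrak l)$ is the sum
of the images of the $D_{f,m}$.

Give $a_i$ {\em charge} $1$ and $b_i$ charge $-1$. This defines a second grading
on $T$ and on $\mathfrak l$. Let $P,Q\in T$, with $P$ of a given charge. In
$K(PQ)$ every $b$ of $P$ is joined to an $a$ of $P$. In $K(QP)$ every $a$ of $P$
is joined to a $b$ of $P$. Therefore:
\begin{itemize}
\item $K(PQ)=0$ if $P$ has negative charge;
\item $K(QP)=0$ if $P$ has positive charge;
\item $K(PQ)=K(P)K(Q)$ if $P$ has charge zero.
\end{itemize}
By the Poincar\'e--Birkhoff--Witt theorem, $T$ is spanned by products
$\xi_1\cdots\xi_k$ of homogeneous elements of $\mathfrak l$ whose charges are
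nondecreasing. The map $K$ kills such a product unless all the charges are
zero, and in that case it sends the product to $K(\xi_1)\cdots K(\xi_k)$. Since
$K$ also kills the elements of $\mathfrak l$ of nonzero charge, $K(T)$ is the
algebra generated by $K(\mathfrak l)$.

Finally, products of two or more elements of $\A^{conn}$ are combinations of
disconnected graphs. So the projection of $\operatorname{Im}C_{f,m}$ to
$\A_m^{conn}$ is exactly $\operatorname{Im}D_{f,m}$. \qed

\subsection{Proof of theorem \ref{thm.AS}(a)}

The proof has four steps. The first concerns a single irreducible
representation, the second makes one bisection, the third iterates it, and
the fourth returns to graphs.

\step1{Separated words detect most of $P^\lambda(Y)$.}

\begin{proposition}\label{prop.small}
Let $\lambda$ have $N=|Y|$ boxes, and let $r\ge\frac92\sqrt N$. Then
$\E\,\Pi_{Z(S)}\le\frac18\Id$ on $P^\lambda(Y)$.
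\end{proposition}

\begin{proof}
Let $h$ be a column height of $\lambda$, and put
$k=\lfloor(h+r)/2\rfloor+1$. Let $R_h(S)$ be the span of the column tensors
having a column of height $h$ with at least $k$ points in $S$. Let $\mu$ consist
of the first $h$ rows of $\lambda$. We first show that
\begin{equation}\label{eq.R}
\E\dim R_h(S)\le p(\mu,k)\,d_\lambda .
\end{equation}

Let $v$ range over the ways of placing the letters greater than $h$ in a word
of weight $\lambda$, and let $Y_v$ be the set of remaining positions. For
$x\in P^\lambda(Y)$, let $x_v\in V^{\otimes Y_v}$ be the coefficient of $v$ in
$x$. The operators $E_{ij}$ with $i<j\le h$ do not change $v$. So
$x\mapsto(x_v)$ is an isometric embedding of $P^\lambda(Y)$ in
$\bigoplus_vP^\mu(Y_v)$.

If $x$ is a column tensor with a column $B$ of height $h$, then $x_v=0$ unless
$B\subset Y_v$, and in that case $x_v$ is alternating in $B$. Hence $R_h(S)$ lies
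in $W(S)=\bigoplus_vW_k(S\cap Y_v)$, and so
$$\dim R_h(S)\le\operatorname{tr}\big(\Pi_{W(S)}\Pi_{P^\lambda(Y)}\big).$$
Each $S\cap Y_v$ is a random subset of $Y_v$, so
$\E\,\Pi_{W(S)}=p(\mu,k)\Id$. This proves \eqref{eq.R}.

Put $q=\lceil N/h\rceil$, and lengthen the first row of $\mu$ until there are
$hq$ boxes. The new diagram has $h$ rows, so it dominates the rectangle with
$h$ rows and $q$ columns. Apply both parts of lemma \ref{lem.mono}, and then
lemma \ref{lem.rect} with $\eta=r/2$. Since $q-1<N/h$, we get
$$p(\mu,k)\le3\exp\Big(\frac Nh\log4-\frac{9r^2}{32h}\Big)\le3e^{-4N/h}.$$
Here we used $\frac9{32}\cdot\frac{81}4-\log4>4$.

The height $h_j$ of the $j$-th column of $\lambda$ satisfies $jh_j\le N$. By
lemma \ref{lem.lead}, $Z(S)$ lies in the sum of the spaces $R_{h_j}(S)$ and
$R_{h_j}(\bar S)$. As $\bar S$ is also a random subset,
$$\E\dim Z(S)\le6d_\lambda\sum_{j\ge1}e^{-4j}\le\frac{d_\lambda}8 .$$
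Now use \eqref{eq.schur}.
\end{proof}

\step2{One bisection.}

Let $I$ be a set of $n$ vertices and $Y$ a set of half-edges, with at most three
at each vertex. Suppose that $Y$ is partitioned into {\em classes}
$Y_1,\dots,Y_4$, and that no vertex has two half-edges in the same class. We
call this a {\em system} on $I$. Let $\Mat(Y)$ be the set of perfect matchings
all of whose pairs lie within a class. In a word on a system we require that
no letter occur in two classes. Then every $\sigma\sim u$ lies in $\Mat(Y)$.

\begin{proposition}\label{prop.cut}
Let $w$ be a nonzero real function on $\Mat(Y)$. There are a partition
$I=J\sqcup\bar J$ with $|J|,|\bar J|\le n/2+\sqrt n$, and a word $u$ with
$\hat w(u)\ne0$, such that at most $9\sqrt{3n}+4$ letters of $u$ occur both in
$J$ and in $\bar J$.
\end{proposition}

\begin{proof}
Use a separate copy of the letters $1,\dots,\dim V$ for each class, where
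$\dim V\ge|Y|$. The numbers $\hat w(u)$ are the coefficients of the tensor
$$\hat w=\sum_{\sigma\in\Mat(Y)}w(\sigma)\bigotimes_{\text{pairs of }\sigma}
\Big(\sum_ie_i\otimes e_i\Big)\ \in\ \bigotimes_{c=1}^4V^{\otimes Y_c}.$$
This tensor is nonzero: if the pairs of $\sigma$ get distinct letters, the
resulting word has coefficient $w(\sigma)$. It is invariant under the
orthogonal group of $V$ acting on any one class.

Let $x$ be the nonzero weight component of $\hat w$ whose weight
$\lambda=(\lambda^1,\dots,\lambda^4)$ is lexicographically largest. Fix a class
and $i<j$. Invariance gives $E_{ij}\hat w=E_{ji}\hat w$. Comparing weights, we
find $E_{ij}x=E_{ji}x'$, where $x'$ is the component whose weight is obtained
from $\lambda$ by adding $2$ in place $i$ and subtracting $2$ in place $j$. By
maximality $x'=0$. Thus
$$x\in\bigotimes_{c=1}^4P^{\lambda^c}(Y_c).$$
Rescale $w$ so that $\|x\|=1$.

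Let $J$ be a random subset of $I$, and let $S_c$ be the set of half-edges of
$Y_c$ at vertices of $J$. Since each vertex has at most one half-edge in $Y_c$,
the set $S_c$ is a uniformly random subset of $Y_c$. Put
$r_c=\lceil\frac92\sqrt{|Y_c|}\,\rceil$. Let $\Pi_c$ be the projection to
$Z(S_c)$, defined with $r=r_c$, acting on the $c$-th factor. By proposition
\ref{prop.small},
$$\E\sum_c\|\Pi_cx\|^2\le\frac12 .$$
So this sum is less than $1$ with probability at least $\frac12$. By
Chebyshev's inequality, $\big||J|-n/2\big|\le\sqrt n$ with probability at least
$\frac34$. Choose $J$ for which both hold.

The $\Pi_c$ are commuting orthogonal projections, so
$\Id-\prod_c(\Id-\Pi_c)\le\sum_c\Pi_c$. Hence $\prod_c(\Id-\Pi_c)x\ne0$. In the
$c$-th factor, the map that records the coefficients of the separated words has
kernel $Z(S_c)$. The tensor product of these four maps therefore does not kill
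$x$. So there is a word $u$ with $\hat w(u)\ne0$ that is separated in every
class.

Only the shared letters of $u$ can occur on both sides. Since
$\sum_c|Y_c|\le3n$, the Cauchy--Schwarz inequality bounds their number by
$\sum_cr_c\le\frac92\sqrt{12n}+4=9\sqrt{3n}+4$.
\end{proof}

\step3{Repeated bisection.}

\begin{proposition}\label{prop.width}
For every system on $n$ vertices and every nonzero real function $w$ on
$\Mat(Y)$, there are an order of the vertices and a word $u$ of width at most
$60\sqrt n$ with $\hat w(u)\ne0$.
\end{proposition}

\begin{proof}
We use induction on $n$. If $n\le1600$, choose $\sigma$ with $w(\sigma)\ne0$ and
give its pairs distinct letters. For any order the width is at most
$3n/2\le60\sqrt n$.

Let $n>1600$, and take $J$ and $u$ from proposition \ref{prop.cut}. Then
$|J|,|\bar J|\le0.525\,n$, and at most $15.7\sqrt n$ letters occur on both sides.
Let $Y^0$ be the set of half-edges carrying those letters, and $u^0$ the
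restriction of $u$ to $Y^0$. The other half-edges form systems $Y^1$ on $J$ and
$Y^2$ on $\bar J$. For $\sigma^i\in\Mat(Y^i)$ put
$$w'(\sigma^1,\sigma^2)=\sum_{\sigma^0\sim u^0}
w(\sigma^0\cup\sigma^1\cup\sigma^2).$$
Each remaining letter of $u$ lies entirely in $Y^1$ or entirely in $Y^2$. So
$\hat w(u)$ is a sum of values of $w'$, and $w'\ne0$.

Fix $\sigma^2$ with $w'(\,\cdot\,,\sigma^2)\ne0$. Induction gives an order of $J$
and a word $u^1$ on $Y^1$ for which the function
$$w''=\sum_{\sigma^1\sim u^1}w'(\sigma^1,\,\cdot\,)$$
on $\Mat(Y^2)$ is nonzero. Applied to $w''$, induction gives an order of $\bar J$
and a word $u^2$ on $Y^2$ with $\widehat{w''}(u^2)\ne0$. Rename letters so that
$u^0,u^1,u^2$ have none in common, and put $J$ before $\bar J$. Then
$$\hat w(u^0\cup u^1\cup u^2)=\widehat{w''}(u^2)\ne0 .$$
No gap is crossed both by a letter of $u^1$ and by a letter of $u^2$. So the
width is at most $15.7\sqrt n+60\sqrt{0.525\,n}<60\sqrt n$.
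\end{proof}

\step4{Conclusion.}

Let $w$ be a nonzero linear functional on $\A_m^{AS}$. Choose $\sigma$ with
$w(\Gamma_\sigma)\ne0$. By the $AS$ relation, $\Gamma_\sigma$ has no loops. By
Shannon's theorem \cite{Sh}, the edges of a loopless multigraph of maximal
valence $3$ can be properly colored with $4$ colors. Such a coloring makes $X$
a system on $2m$ vertices, and $w$ is nonzero on $\Mat(X)$.

Proposition \ref{prop.width} gives a word $u$ with $\hat w(u)\ne0$ and width at
most $60\sqrt{2m}<85\sqrt m$. Each letter of $u$ lies in one class, so none
occurs twice at a vertex. By lemma \ref{lem.word}, $w\circ K_{g,m}\ne0$ when
$g\ge85\sqrt m$. Since $w$ was arbitrary, $K_{g,m}$ is onto. \qed

\subsection{Proof of theorem \ref{thm.main} and its consequences}

\begin{proof}[Proof of theorem \ref{thm.main}]
By theorem \ref{thm.alg} it is enough to treat $C_{f,m}$. If $g\ge85\sqrt m$, it
is onto by theorem \ref{thm.AS}(a) and proposition \ref{prop.contr}.

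Suppose $g\ge m+2$. Let $w$ be a nonzero functional on $\A_m$, and let
$w(\Gamma)\ne0$. A graph with a separating edge vanishes in $\A_m$
\cite[proposition 4.3]{Vo}, so every component of $\Gamma$ is $2$-connected.
The vertices of a $2$-connected graph can be ordered so that all initial and
final segments are connected \cite{LEC}. Order each component in this way,
and put the components one after another.

A connected set of $k$ vertices has at most $k+2$ outgoing edges. At each gap
inside a component, one of the two segments has at most $m$ vertices. So at most
$m+2$ edges pass over any gap. Give the edges distinct letters. Lemma
\ref{lem.word} and proposition \ref{prop.contr} show that
$w\circ C_{f,m}\ne0$.
\end{proof}

\begin{proof}[Proof of addendum \ref{add.three}]
Let $\Gamma$ be obtained from a cycle of length $2m$ by doubling every other
edge. The $\mathfrak{so}_3$ weight system takes the value $\pm3\cdot2^m$ on
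$\Gamma$. Let $w$ agree with it on connected graphs and vanish on disconnected
ones. In the order along the cycle, starting with a doubled edge, at most $3$
edges pass over any gap. By lemma \ref{lem.word} and proposition
\ref{prop.contr}, $w\circ C_{f,m}\ne0$. Theorem \ref{thm.alg} then gives
$w\circ D_{f,m}\ne0$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor.genus}]
Let $v$ be such an invariant, and let $k\le m$ be minimal such that $v$ has type
$3k$. If $k\ge1$, then $v$ induces a nonzero functional on $\A_k$. Let $f$ be the
standard Heegaard surface of genus $\gamma(m)\ge\gamma(k)$ in $S^3$. By
\eqref{eq.C} and the hypothesis, this functional vanishes on the image of
$C_{f,k}$, contradicting theorem \ref{thm.main}. So $k=0$ and $v$ is the
constant $v(S^3)=0$.
\end{proof}

\subsection{Proof of theorem \ref{thm.AS}(b)}

We use two results of Bollob\'as \cite{Bo1}, \cite{Bo2}. The number of
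isomorphism classes of simple trivalent graphs with $2m$ vertices is asymptotic
to $e^{-2}(6m-1)!!/(6^{2m}(2m)!)$, and almost all of them have no nontrivial
automorphism. Moreover, there is an $\epsilon>0$ such that, in almost all of
them, every set of $k\le m$ vertices has at least $\epsilon k$ outgoing edges.

Let $\mathcal E$ be the set of classes with both properties. These graphs are
connected, and Stirling's formula gives $|\mathcal E|\ge(m/2)^m$ for large $m$.
They are part of a basis of $\A_m^{AS}$ consisting of graphs. Let $\pi$ be the
coordinate projection to their span. We show that $\pi\circ K_{g,m}$ has rank
less than $(m/2)^m$ if $\kappa<1$ is small. The image of $K_{g,m}$ grows with
$g$, so we may take $g=\lfloor\kappa\sqrt m\rfloor$.

Consider graphs with $m$ trivalent vertices and $k$ legs, in which every
component has a trivalent vertex and the legs are colored by $1,\dots,g$. Let
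$\mathcal N(k)$ be the number of their isomorphism classes. For two such graphs,
let $\langle G,G'\rangle$ be the sum of all color preserving ways of gluing the
legs of $G$ to those of $G'$.

Take wedge products $\alpha_v$ of basis vectors, and let $k$ be the charge of
$\alpha_1\otimes\dots\otimes\alpha_m$. In every term of \eqref{eq.K}, exactly $k$
edges join the first $m$ vertices to the last $m$. So $\pi$ kills \eqref{eq.K}
if $k<\epsilon m$. Otherwise, group the terms according to their edges within
the two halves. This writes \eqref{eq.K} as a combination of elements
$\langle G,G'\rangle$ with $k$ legs. Hence
\begin{equation}\label{eq.rank}
\operatorname{rank}(\pi\circ K_{g,m})\le
\sum_{\epsilon m\le k\le3m}\mathcal N(k)^2 .
\end{equation}

To estimate $\mathcal N(k)$, put $x=1/(400\sqrt m)$ and $y=\sqrt m/g$, so that
$1/\kappa\le y\le2/\kappa$ for large $m$. A connected graph with $v\le m$
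trivalent vertices and $k$ legs comes from a trivalent tree with $v+2$ leaves
by joining $b=(v+2-k)/2$ pairs of leaves. There are at most $4^v$ trees, $8^v$
choices of the legs, $(3m)^b\le3^vm^b$ pairings, and $g^k$ colorings. So there
are at most $m(96\sqrt m)^vy^{-k}$ such graphs.

Give each of them the weight $x^vy^k$. As $k\le v+2\le3v$, each weight is at most
$\frac12$ for large $m$, and the sum of all the weights is at most
$$m\sum_{v\ge1}(v+3)(0.24)^v<2m .$$
An arbitrary graph is a multiset of connected ones. Using
$(1-z)^{-1}\le e^{2z}$ for $0\le z\le\frac12$, we get
$\mathcal N(k)x^my^k\le e^{4m}$. Thus
$$\mathcal N(k)\le(400e^4)^m\,m^{m/2}\,\kappa^k .$$
The right side of \eqref{eq.rank} is then at most
$3m(400e^4)^{2m}\kappa^{2\epsilon m}m^m$. For small $\kappa$ this is less than
$(m/2)^m$. \qed

\section{Discussion}\label{sec.dis}

\subsection{Comparison with earlier results}

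The proof in \cite{GL} produces an explicit commutator for each chord diagram.
The proof of the square root bound given here is not constructive. It shows
only that no nonzero weight system kills the whole image. Habiro and Massuyeau
\cite{HM} describe the map from the Torelli Lie algebra to an algebra of
Jacobi diagrams with a Moyal--Weyl product. Formula \eqref{eq.K} can be read as
a vacuum expectation in that algebra. From this point of view, the proof of
theorem \ref{thm.alg} is the usual argument for a highest weight module.

Corollary \ref{cor.genus} has a counterpart for knots. Stoimenow \cite{St}
showed that a Vassiliev invariant of degree $k$ is determined by its values on
knots of braid index at most $k+1$. That bound, like the one in \cite{GL}, is
linear in the degree.

\subsection{Sources of the method}

A random order of the vertices was used by Malitz \cite{Ma} to embed a graph
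with $E$ edges in a book with $O(\sqrt E)$ pages. There one graph is treated at
a time, whereas proposition \ref{prop.width} must rule out cancellation between
many graphs. Lemma \ref{lem.lead} is an instance of standard monomial theory
for Richardson varieties \cite{LL}, and the use of the Knuth correspondence to
count leading terms goes back to Sturmfels \cite{Stu}. The first use of
Jensen's inequality in lemma \ref{lem.rect} is the coherent state bound of
Berezin and Lieb \cite{Li}. Related estimates for the first row of a random
Young diagram appear in \cite{OW}.

\section{An epilogue}\label{sec.epil}

Theorem \ref{thm.main} stops short of the strongest statement one could hope
for, which we have been unable to prove or disprove.

\begin{question}
Is there a genus $g$, perhaps $g=3$, for which $D_{f,m}$ is onto for every $m$?
\end{question}

The only obstruction we know is $g\ge3$. By theorem \ref{thm.alg}, a positive
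answer would give $\dim\A_m\le(\dim U)^{2m}$. We know of no exponential upper
bound for $\dim\A_m$; for the analogous spaces for knots, the best upper bound
known to us is of factorial size \cite{Za}. By theorem \ref{thm.AS}(b), even
an improvement of theorem \ref{thm.main} to $o(\sqrt m)$ would have to use the
$IHX$ relation in an essential way.

\end{document}
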